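# Short periodic orbits and the Berge conjecture for types VII and VIII

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every integral lens space surgery on a knot in $S^3$ has the homological type of a surgery on a Berge knot. We treat the types VII and VIII, which are the only ones containing knots of unbounded volume. We prove that a hyperbolic knot of either type is the Berge knot if and only if its monodromy has no periodic point with period below the first gap of its Alexander polynomial. In particular, the Berge conjecture holds for twist positive knots of these types.

## 1. Introduction

Fix a sign $\eta=\pm1$ and coprime integers $2\le a<b$, with $b>2a$ if $\eta=-1$. Set
$$p=b(a+b)+\eta a^2,\qquad \delta=\sigma_1\cdots\sigma_{b-1}.$$
Let $B$ be the closure of the $b$-braid $\delta^{a+b}(\sigma_1\cdots\sigma_{a-1})^{\eta a}$. It is a Berge knot, of type VII if $\eta=1$ and of type VIII if $\eta=-1$ [Ber, Yam, Mot].

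We say that a knot $K\subset S^3$ has *type* $(a,b,\eta)$ if $S^3_p(K)$ is a lens space in which the dual knot is homologous to $\pm(a/b)^{\pm1}$ times a core. The knot $B$ has this type. Apart from the torus knot classes with $a=1$, these are all the classes of types VII and VIII. A knot is *twist positive* if it is the closure of a positive braid containing a full twist.

**Theorem 1.1.** *Let $K$ be a hyperbolic knot of type $(a,b,\eta)$. The following are equivalent.*

(a) *$K$ is the Berge knot $B$.*

(b) *$K$ is twist positive.*

(c) *The pseudo-Anosov monodromy of $K$ has no periodic point of period less than $b$.*

The integer $b$ is the first gap of the Alexander polynomial: $\Delta_K\doteq1-t+t^b+\cdots$. Ni [Ni] and Ghiggini–Spano [GS] proved that a pseudo-Anosov monodromy has no fixed point when the next-to-top term of knot Floer homology has rank one. Hence period one never occurs in (c). Applying their theorem to the powers of the monodromy gives a Floer theoretic criterion.

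**Corollary 1.2.** *Let $K$ be as above. Suppose that for $2\le d<b$ the lift of $K$ to the $d$-fold cyclic branched cover has next-to-top knot Floer homology of rank one. Then $K=B$.*

**Remark 1.3.** This falls short of the Berge conjecture. We do not prove that (c) always holds, and we say nothing about the other Berge types. For types VII and VIII, Theorem 1.1 shows that what remains is exactly the extension of the fixed point theorem to periods below $b$.

### 1.1. From realization to classification

Greene [Gre] solved the lens space realization problem. Ballinger, Ni, Ochse and Vafaee [BNOV] completed its analogue for spherical manifolds. These theorems determine the surgered manifold and the knot Floer homology, and leave open the classification of the knots.

For lens spaces, the expected classification is the Berge conjecture. It is known when the slope is at least $4g-1$ [Ba1], for tunnel number one knots [LMP], and in genus at most five [SS]. The proof in [SS] also uses the monodromy, as does recent work on knots in $S^1\times S^2$ [Fix]. The Berge knots of types VII and VIII have unbounded volume, and the others do not [Ba2].

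### 1.2. Methodology

The main implication is (c)$\Rightarrow$(a). Greene glues the trace of the surgery to a plumbing and applies Donaldson's theorem. We glue two copies of the trace to Stein plumbings for both orientations of the lens space. The result is a rational symplectic surface in which $K$ is a slice of a sphere of square zero.

Lattice theory provides a ruling of degree $b$ on this sphere. We stretch the neck along $S^3$, and (c) forces the ruling to converge to an open book with disk pages. Its singular fibers show that $K$ comes from a torus knot by one twist along a curve in a page. Correction terms and Scharlemann cycles then identify the curve.

The gluing draws on Gay's concave handles [Gay] and the hats of Etnyre and Golla [EG]. The neck stretching follows Hofer–Wysocki–Zehnder [HWZ2] and Cioba–Wendl [CW]. Turning inequalities of correction terms into equalities by summing them is an idea from [BNOV, §5].

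### 1.3. Notations

Write $L=S^3_p(K)$. Let $K^*\subset L$ be the dual knot, $M$ the exterior of $K$, and $g$ its genus. By [Gre], $K$ and $B$ have the same knot Floer homology, and $p\ge2g$.

The *period* of a loop in $M$ is its linking number with $K$. Conley–Zehnder indices $CZ$ refer to a global trivialization of the contact planes on $S^3$. A class is *exceptional* if it contains an embedded symplectic sphere of square $-1$.

### 1.4. Organization

Section 2 describes the lattices, and Section 3 constructs the rational surface. Section 4 produces the braid, and Section 5 identifies the twisting curve. Section 6 proves Theorem 1.1.

## 2. Input from lattice theory

Let $\Gamma$ be the plane curve $y^b=x^{a+b}$. We blow up one of its singular points until we have normal crossings. Let $e_i$ be the total transforms of the exceptional curves, and $m_i$ the multiplicities.

- If $\eta=1$, resolve the origin. The first two classes, $e_b$ and $e_1$, have multiplicities $b$ and $a$. The exceptional curves form a chain. Its ends $S_+$ and $S_-$ are the first and second exceptional curves.
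- If $\eta=-1$, resolve the point at infinity in $\mathbb{CP}^2$, whose line class is $h$. The first class $e_1$ has multiplicity $a$. The exceptional curves and the line at infinity form a chain. Its ends are that line, $S_+$, and the first exceptional curve, $S_-$.

In both cases the chain has a single $(-1)$-curve $e_0$, of multiplicity one. Deleting it leaves two *arms*. Read from $S_+$, the arm containing $S_+$ has continued fraction $(a+b)/a$ if $\eta=1$, and $b/a$ if $\eta=-1$.

Adjoin one more class $e_*$, of square $-1$ and multiplicity $a$. Let $\mathbb L$ be the resulting unimodular lattice, with the first Chern class of a blow-up. Put
$$\Phi=\sum m_ie_i\quad(\eta=1),\qquad \Phi=(a+b)h-\sum m_ie_i\quad(\eta=-1).$$
Then $\Phi^2=-\eta p$ and $\Phi\cdot e_0=-\eta$.

The class $r=e_1-e_*$ satisfies $r\cdot S_\pm=\pm1$ and misses the other curves of the chain. Reverse the orientations in the arm containing $S_-$, and join the two arms through $r$. We obtain a chain $v_1,\dots,v_n$ with
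$$v_i^2=-a_i,\qquad v_i\cdot v_{i+1}=1,\qquad v_{j-1}=-S_-,\quad v_j=r,\quad v_{j+1}=S_+.$$
It spans $\Lambda=\Phi^\perp$. Moreover $\mathbb L=\Lambda+\mathbb Ze_0$, with $e_0\cdot v_1=-1$ and $e_0\cdot v_n=1$. Write $\Phi=pe_0+\sum\nu_iv_i$, and set $\nu_0=-p$ and $\nu_{n+1}=p$.

**Lemma 2.1.**

(1) *We have $\nu_i<0$ for $i<j$, $\nu_i>0$ for $i>j$, and $0<\nu_{i+1}-\nu_i<p$.*

(2) *The plumbing on $v_1,\dots,v_n$ has boundary $\eta L$. Attaching a two-handle along $K^*$, with the framing that gives $S^3$, extends $\Lambda$ to $\mathbb L$.*

*Proof.* Since $\Phi\cdot v_i=0$, we have $\nu_{i-1}+\nu_{i+1}=a_i\nu_i$. Comparing the coefficients of $e_*$, and of $e_b$ or $h$, gives
$$(\nu_{j-1},\nu_j,\nu_{j+1})=\begin{cases}(-2a-b,\,-a,\,b),&\eta=1,\\ (a-b,\,a,\,a+b),&\eta=-1.\end{cases}$$
The sequence is convex where positive and concave where negative, which proves (1).

The continued fraction of the arm containing $S_+$ has denominator $a$, so the recursion gives $a\nu_n\equiv\nu_{j+1}\pmod p$. Thus $\nu_n\equiv b/a$ if $\eta=1$, and $\nu_n\equiv(a+b)/a\equiv a/b$ if $\eta=-1$.

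Pairing with $\sum\nu_iv_i$ identifies $\Lambda^*/\Lambda$ with $\mathbb Z/p$. It sends $e_0$ to $\pm1$ and the meridian of $v_n$, which is a core, to $\nu_n$. The class $e_0$ has the self-linking of a dual knot, because $\mathbb L$ is unimodular of the appropriate signature. These data determine the oriented lens space and the class [Gre, §2], and hence the extension of $\Lambda$. ∎

## 3. A rational surface containing the knot

From now until Section 6, $K$ is hyperbolic of type $(a,b,\eta)$ and satisfies (c).

### 3.1. The contact form

**Lemma 3.1.** *There is a nondegenerate contact form $\lambda$ on $S^3$, with Reeb field tangent to $K$ and positively transverse to the fibers of $M$, such that:*

(1) *The rotation number of $K$, relative to the Seifert framing, exceeds $b$.*

(2) *No orbit in $M$ has period less than $b$.*

(3) *If distinct orbits $\gamma_\pm$ of period $b$ are freely homotopic in $M$ and $CZ(\gamma_+)$ is odd, then $CZ(\gamma_+)<CZ(\gamma_-)$.*

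*Proof.* The degeneracy slope of the monodromy is an integer $n_0$ with $|n_0-p|\le1$; see [SS, §3]. In particular $n_0>b$.

Smooth the pseudo-Anosov map, preserving area, as in [CC, §3]. At each singular orbit, replace the $k$-pronged Hamiltonian saddle by a symmetric Hamiltonian with one extremum and $k$ saddles. Choose the extremum to have index one less than the saddles. At the puncture, make the map a rigid rotation by $2\pi/n'$, with $n'$ irrational and close to $n_0$, and remove an invariant disk.

If these changes have small support, the orbits of period at most $b$ are the regular pseudo-Anosov orbits and those of the local models. Distinct pseudo-Anosov orbits are not freely homotopic. This gives (2) and (3).

Let $\theta\colon M\to\mathbb R/\mathbb Z$ be the fibration. Since $H^2(M;\mathbb R)=0$, the invariant area form on the mapping torus has a primitive $\lambda_0$. We may take it to be torus invariant near $\partial M$.

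Attach a collar $T^2\times[x_0,\infty)$ to form $\widehat M$, and put $\lambda=\lambda_0+N\,d\theta$ with $N$ large. On the collar,
$$\lambda=x\,dz+y(x)\,d\theta,\qquad y'=-1/n',$$
where $z$ is the longitudinal coordinate and $x_0>0$. Collapsing the meridians at $y=0$ gives the required form on $S^3$. A small perturbation inside $M$ makes it nondegenerate. ∎

### 3.2. The gluing

**Proposition 3.2.** *There is a closed symplectic manifold $\mathcal Z=Z\cup_{S^3}C$ with the following properties.*

(1) *The hypersurface $(S^3,\lambda)$ is of contact type, and $Z$ is a blown-up ball filling it.*

(2) *There is an embedded symplectic sphere $D$ of square zero, which is a cylinder over $K$ near $S^3$.*

(3) *The pieces $Z$ and $C$ are obtained from Stein plumbings $X_+$ and $X_-$ by attaching a two-handle along $K^*$. Here $\partial X_\pm=\pm L$, and the cocores are the two halves of $D$.*

(4) *On $H_2(C)$, the class $[\omega]$ is as close as we like to a multiple of intersection with $D$.*

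*Proof.* Give $\mathbb R\times\widehat M$ the form $\omega=d(\lambda+s\,d\theta)$. Over the collar it is toric, with moment map $(x,w)$, where $w=y(x)+s$. Fix $c>x_0$. Take $N$ large, and then take $c'$ large.

We choose graphs $s=s_-<0$ and $s=s_+>0$, equal to $-1$ and $1$ over $M$. On the collar we require the following.

- Along the lower graph, $(w-c/p)/x$ decreases strictly to $-1/p$. This graph ends on the line $x+pw=c$, with $w>0$.
- Along the upper graph, $(w-c'/p)/x$ increases strictly to $-1/p$. This graph ends on the line $x+pw=c'$, with $w>0$.

Keep the region between the graphs where $w\ge0$ and $c\le x+pw\le c'$. Make symplectic cuts along these three edges. The corners are smooth. The edge $w=0$ gives a sphere $D$, and $D^2=0$ because the neighboring edges are parallel. The level $s=0$ gives $(S^3,\lambda)$.

The primitives $\lambda+(s-c/p)\,d\theta$ and $\lambda+(s-c'/p)\,d\theta$ extend over the lower and upper cuts, respectively. Their Liouville fields point inward along the corresponding graphs. So the boundary is concave, and consists of contact structures on $L$ and $-L$. Each is supported by the rational open book with binding $K^*$.

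Since $p\ge2g$, the knot $K^*$ is Floer simple [Hed, Ras]. The contact class of a rational open book is the image of the extremal generator of knot Floer homology [HP, Theorem 1]. Hence both structures are tight.

By the classification of tight lens spaces [Hon], each is Legendrian surgery on a chain of unknots. Glue in the corresponding Stein plumbings, scaled down and extended by collars. The Gromov–McDuff theorem [McD] gives (1), and scaling $X_-$ down gives (4). ∎

By (3) and Lemma 2.1, we identify $\mathbb L$ with $H_2(Z)$ if $\eta=1$, and with $H_2(C)$ if $\eta=-1$.

### 3.3. A ruling of degree $b$

**Proposition 3.3.** *The class $c_1(\mathcal Z)$ restricts on $\mathbb L$ to the class of Section 2. There are an exceptional class $e_b\in H_2(Z)$ and a class $H\in H_2(C)$ such that $A=H-e_b$ is exceptional and*
$$e_b\cdot D=H\cdot D=b,\qquad H^2=0,\qquad c_1(H)=2.$$
*If $\eta=-1$, then $H=h-e_1$.*

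*Proof.* Let $E_i$ be the exceptional basis of $H_2(Z)$. We have $E_i\cdot D>0$, since $H_2(X_+)$ has no class of square $-1$. Also $\sum(E_i\cdot D)^2=p$. When $\eta=1$, the $E_i$ are therefore the $e_i$.

For $U\in D^\perp$, define its *period* to be
$$\pi(U)=\sum(E_i\cdot D)(E_i\cdot U).$$
This equals $\Phi\cdot U$ in both cases, and $\pi(D)=p$.

By [McD], $D$ is a fiber of a ruling. Each unit vector of the diagonal lattice $D^\perp/D$ has a unique lift with $c_1=1$. This lift $U$ is exceptional, and so is $D-U$. Distinct exceptional classes meet nonnegatively, so $0\le\pi(U)\le p$. Consequently, *a lift of a unit vector whose period lies in $(0,p)$ is exceptional.*

Removing a neighborhood of $D$ identifies $D^\perp/D$ with $H_2(X_+\cup_LX_-)$. This gives the standard embedding of a linear lattice and its dual:
$$v_i=u_i-u_{i-1}-\sum_{k=1}^{a_i-2}s_{i,k},$$
where the $u_i$ and $s_{i,k}$ are orthogonal unit vectors. Choose lifts with $\pi(u_i)=\nu_{i+1}-\nu_i$ and $\pi(s_{i,k})=\nu_i$. Both sides of the formula then have period zero, so it holds in $D^\perp$.

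By Lemma 2.1, $c_1(u_i)=1$ and $c_1(s_{i,k})=\operatorname{sign}\nu_i$. Thus $c_1(v_i)=(2-a_i)\operatorname{sign}\nu_i$, as in the model.

If $\eta=1$, take $A=s_{j+1,1}$, which exists because $a_{j+1}\ge3$. If $\eta=-1$, take $A=u_{j-1}$. In both cases $\pi(A)=b$, so $A$ is exceptional. Its pairings with the $v_i$ and with $\Phi$ show that its component in $\mathbb L$ is $-e_b$ or $h-e_1$, respectively.

In the first case put $H=A+e_b$. In the second, $H-A$ is a class in $H_2(Z)$ of square $-1$ meeting $D$ in $b$, so it is one of the $E_i$. Call it $e_b$.

The stated numbers follow. Finally, $c_1$ agrees with the model on $\Lambda$, and also on $e_b$ or $H$. Hence it agrees on $\mathbb L$. ∎

**Lemma 3.4.** *After a small perturbation of $\omega$ in $X_\eta$, the two arms are represented there by disjoint chains of symplectic spheres, meeting transversely and positively.*

*Proof.* Orient the Legendrian unknots belonging to the arms as in the complex model. By Proposition 3.3, all their stabilizations are negative. Their positive transverse push-offs therefore agree with those of two unstabilized chains. Those chains bound Lagrangian disks in $B^4$, with consecutive disks meeting once. Perturbing gives symplectic disks bounded by the push-offs.

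In each of these handles, add to $\omega$ a small multiple of the pull-back of an area form supported inside the core. The graph of a suitable small one-form over the core is then a symplectic disk bounded by the push-off. The disks join to give the spheres. Since $H^2(L;\mathbb R)=0$, the perturbation can be cut off near $\partial X_\eta$. ∎

## 4. The braid

### 4.1. Stretching the neck

Insert a neck $[-R,R]\times S^3$ into $\mathcal Z$, and let $R$ tend to infinity along a sequence. Choose a tame $J$ that is cylindrical on the neck, makes $D$ and the arms holomorphic, and is otherwise generic. Sequences of curves converge to holomorphic buildings [BEHWZ]. We call the levels in the completions of $C$ and $Z$ the *top* and the *bottom*.

**Lemma 4.1.** *Consider a limit of spheres not containing $D$, in a class whose component in $H_2(C)$ meets $D$ in $d\le b$. If $d<b$, the limit has no punctures. If $d=b$, at most one orbit joins consecutive levels, and it is a simple orbit in $M$ of period $b$.*

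*Proof.* Each top component has positive area. By Proposition 3.2(4), their total area is close to $d/p$ times that of the upper half of $D$. So no component covers that half.

A slice of the curve links $K$ exactly $d$ times, less the number of intersections with $D$ above the slice. Thus it links $K$ at most $d$ times.

Suppose that $K$ occurs as an asymptotic orbit. Its highest occurrence is a negative end of a component not contained in $D$. That end winds more than $b$ times around $K$, by Lemma 3.1(1) and [HWZ1]. All other ends link $K$ positively, so this is impossible. Now apply Lemma 3.1(2). ∎

The classes $e_0$, $e_*$ and $A$ are exceptional. For $\eta=-1$, this holds for $e_0$ and $e_*$ for the following reason. Smoothing $A+e_b$ gives a ruling with fiber class $H$, and these classes are lifts with $c_1=1$ of unit vectors in $H^\perp/H$.

All three pair nonnegatively with $D$ and with the arms. Hence they have embedded holomorphic representatives [MO, Theorem 1.2.7], which we denote by the same letters.

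If $\eta=1$, the spheres $e_0$ and $e_*$ lie in $Z$, by the maximum principle. If $\eta=-1$, they lie in $C$, by Lemma 4.1 and uniqueness, since they meet $D$ in $1$ and $a$ points. After a small change, we assume that they meet $D$ transversely, and that $J$ is integrable near them and near the arms.

The curve $A+e_b$ has class $H$, and its components are orthogonal to $H$. It is therefore a fiber of a $J$-holomorphic ruling $f\colon\mathcal Z\to S^2$ [McD]. The map $f|_D$ is a branched cover of degree $b$.

**Lemma 4.2.** *In a limit of the spheres $A$, or of smooth fibers, that has a puncture, the top is a single plane disjoint from $D$. It has index $3-CZ(\gamma)\ge0$, where $\gamma$ is its end.*

*Proof.* By Lemma 4.1, the top has one punctured component $P$. It is a somewhere injective plane, and the entire top misses $D$. Any closed components lie in the arms, because other classes in $H_2(X_-)$ have no holomorphic representative for generic $J$. Thus $[P]=H-W$, where $W$ is an effective combination of arm spheres.

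The upper parts of the approximating curves are embedded disks in the class $H$. The relative adjunction formula gives $sl(\gamma)=-1$. Applied to $P$, it then says that twice the number of double points is
$$(H-W)^2-c_1(H-W)+2=-2H\cdot W+W^2+c_1(W).$$
This is negative unless $W=0$. The index is $-1+2c_1(H)-CZ(\gamma)$. ∎

**Lemma 4.3.** *After passing to a subsequence, $A$ converges to a top plane $P_0$ of index zero and a bottom curve, joined along an orbit $\zeta$ with $CZ(\zeta)=3$. Every limit of fibers that meet $Z\cup([-R,R/2]\times S^3)$ has top $P_0$.*

*Proof.* Since $A$ misses $D$, its limit has no plane in the neck. So it has a bottom plane $Q$, with an end $\gamma$ of period $b$. The numbers $n_i=Q\cdot E_i$ are nonnegative and satisfy $\sum n_i(E_i\cdot D)=b$. Hence $\sum n_i\ge1$.

The index of $Q$ is $CZ(\gamma)-1-2\sum n_i\ge0$, so $CZ(\gamma)\ge3$. Nontrivial cylinders strictly lower $CZ$. With Lemma 4.2, this proves the first assertion.

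Note that no nontrivial cylinder goes from $\zeta$ to an orbit of period $b$. Such a cylinder would miss $\mathbb R\times K$, contradicting Lemma 3.1(3).

Fix a point $q\in P_0$. For each $R$, the fibers in the statement form a connected family containing $A+e_b$. Suppose that their distances from $q$ do not tend uniformly to zero. Then, by connectedness, there are limit tops $P\ne P_0$ passing arbitrarily close to $q$.

A sequence of these planes converges to a building whose top passes through $q$. Fibers are disjoint, so positivity of intersections shows that this top is $P_0$. The sequence cannot break, by the preceding note and Lemma 3.1(2). This contradicts the fact that $P_0$ is regular of index zero.

So all these fibers approach $q$, and the same positivity argument identifies their limiting top with $P_0$. ∎

### 4.2. The open book

**Proposition 4.4.** *The orbit $\zeta$ is the axis of a $b$-braid $\beta$ with closure $K$. For large $R$ there is a disk $\Omega\subset S^2$ such that:*

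(1) *The braid traced by $D$ over $\partial\Omega$ is $\beta$, up to conjugacy and full twists.*

(2) *Closed curves in $Z$ lie over $\Omega$, and fiber components contained in $C$ lie over its complement.*

*Proof.* Take fibers through a point of the middle level that is not on $\zeta$. By Lemmas 4.1 and 4.3, their limit contains a plane in $\mathbb R\times S^3$ asymptotic to $\zeta$. This plane is embedded, has index two, and misses $\mathbb R\times\zeta$.

By [HWZ1, HWZ2], such planes project to embedded disks transverse to the Reeb field, and nearby planes foliate a neighborhood. Their moduli space is compact modulo translation. Indeed, breaking would require an orbit of period less than $b$, or a cylinder excluded in Lemma 4.3.

The projected planes are therefore the pages of an open book with binding $\zeta$. The Reeb orbit $K$ meets each page positively in $b$ points, and so defines $\beta$.

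Choose a small disk $\Delta$ in the middle level, transverse to $\zeta$. A limit of fibers through $\Delta$ contains either $\mathbb R\times\zeta$ or one of these planes, and meets $\Delta$ once, transversely. Thus $f$ embeds $\Delta$ for large $R$. Put $\Omega=f(\Delta)$.

The limiting planes through $\partial\Delta$ consist of one lift of each page. They form a compact family, and each contains all $b$ intersections with $D$. This proves (1).

Fibers meeting $Z$ converge to $\mathbb R\times\zeta$ at the middle level, so they pass through $\Delta$. Fibers through $\Delta$ have limiting top $P_0$, so they have no component contained in $C$. This proves (2). ∎

For a simple closed curve $c$ in the $b$-punctured disk, let $\tau_c$ be the positive Dehn twist along $c$.

**Proposition 4.5.** *The braid $\beta$ is conjugate to $\delta^{a+b}\tau_c^{\eta}$, where $c$ encloses $a$ punctures.*

*Proof.* The preimage of $\partial\Omega$ in the sphere $D$ is connected. So $D$ has a disk over each side of $\partial\Omega$, and each of these disks has total ramification $b-1$.

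Suppose that $\eta=1$. Blow down all the curves in $Z$. The fibers over $\Omega$ become smooth, and $D$ acquires two singular points.

- One is a cusp of type $(b,a+b)$, meeting its fiber with multiplicity $b$.
- The other is an ordinary $a$-fold point.

The cusp uses all the ramification over $\Omega$. Hence there are no other critical values, and the $a$ branches at the second point are transverse to the fiber. Near both points the fibers are holomorphic curves in an integrable chart. The local monodromies are thus the algebraic ones: a conjugate of a power of $\delta$, and a twist enclosing $a$ punctures.

Suppose that $\eta=-1$. The sphere $S_-$ is a section of $f$ that meets $P_0$. It therefore marks the point at infinity in the pages over $\partial\Omega$. We work over the complementary disk.

The rest of the two arms, together with $e_0$, forms one singular fiber. Contract it to $S_+$. Then $D$ has a cusp at $S_+\cap S_-$, meeting $S_+$ with multiplicity $b$ and $S_-$ with multiplicity $a$. Blowing down $e_*$ produces an ordinary $a$-fold point away from $S_-$.

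These contractions remove all singular fibers outside $\Omega$, by a rank count. The sphere $D$ meets $S_-$ nowhere else, and the cusp again uses all the ramification. Modulo full twists, the two local monodromies are of the same kinds as before. Their product is now $\beta^{-1}$.

In both cases $\beta$ is conjugate to $\delta^k\tau_c^\eta$ for some $k$. Since $K$ is the binding of a supporting open book, $sl(K)=2g-1$. So $\beta$ has exponent sum
$$2g-1+b=(a+b)(b-1)+\eta a(a-1),$$
where we used that $B$ is twist positive of genus $g$ (see Section 6). Hence $k=a+b$. ∎

## 5. The twisting curve

Let $T=T(b,a+b)$ be the closure of $\delta^{a+b}$, and set $m=b(a+b)$. The manifold $Y=S^3_m(T)$ is a connected sum of lens spaces of orders $b$ and $a+b$.

By Proposition 4.5, $L$ is obtained by surgery on $c\subset Y$. Since $\gcd(a,m)=1$, the knot $c$ generates $H_1(Y)$. Its exterior $V$ is therefore irreducible, with $H_1(V)=\mathbb Z$. Let $F\subset V$ be a minimal genus surface generating $H_2(V,\partial V)$. It has one boundary component, at distance $m$ from the meridian of $c$.

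**Lemma 5.1.** *We have $-\chi(F)\le m-a-2b$.*

*Proof.* Let $X'$ be the boundary sum of the plumbings on the two arms, so that $\partial X'=\eta Y$. The plumbing on $\Lambda$ is obtained from $X'$ by attaching a two-handle along a connected sum $c'$ of cores. The exterior of $c'$ is Seifert fibered over a disk, with cone orders $b$ and $a+b$. Its fiber surface has $-\chi=m-a-2b$.

Now attach the two-handle along $c$ instead. In the model of Section 2, $X'$ is the complement of the proper transform of $\Gamma$. The new handle adds a class of square $-1$ meeting that curve $a$ times. So the resulting lattice is again $\Lambda$, with the same arms. Thus $c$ and $c'$ have the same homology class and rational framing. Both give the surgery $\eta L$.

Lower both framings by one. From $c'$ we obtain a lens space $Y_2'$ of order $p+m$, bounding a sharp linear plumbing [OS2]. From $c$ we obtain a manifold $Y_2$ that bounds a negative definite four-manifold with the same lattice. Identify their Spin$^c$ structures through this lattice. By [OS1, Theorem 9.6],
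$$d(Y_2,\mathfrak t)\ge d(Y_2',\mathfrak t)\quad\text{for all }\mathfrak t.\tag{5.1}$$

The slope of $Y_2$ lies strictly between the L-space slopes of $\eta Y$ and $\eta L$, on the arc that avoids the longitude. Hence $Y_2$ is an L-space, and its surgery core is Floer simple [RR].

Walker's surgery formula [Wal] determines the Casson–Walker invariant of $Y_2$ from those of $Y$ and $L$ and the homological data. So $Y_2$ and $Y_2'$ have the same invariant. For L-spaces of a given order, this invariant determines the sum of the correction terms [Rus]. Equality therefore holds in (5.1).

Ni and Wu [NW, Theorem 1.1] show that a knot of class $\kappa$ and order $p+m$, with rational Seifert surface $G$, satisfies
$$1+\frac{-\chi(G)}{p+m}\ \ge\ \max_{\mathfrak t}\big(d(\mathfrak t+\kappa)-d(\mathfrak t)\big).$$
Their proof of [NW, Theorem 1.2] gives equality for a minimal surface of a Floer simple knot in an L-space. Apply the equality in $Y_2$ and the inequality in $Y_2'$. ∎

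**Lemma 5.2.** *The knot $c$ meets some reducing sphere of $Y$ in two points.*

*Proof.* Choose a reducing sphere $S$ minimizing $t=|S\cap c|$, and suppose that $t\ge4$. Form the usual labelled graphs of intersection of $F$ with the punctured sphere. They have no trivial loops.

By the parity rule, each edge in $F$ joins labels of opposite parity. So exactly $m$ edges carry a given label $x$. Cutting $F$ along them leaves at least
$$m+\chi(F)\ge a+2b$$
disks. Each of these contains a Scharlemann cycle [HM, Proposition 5.1].

A Scharlemann cycle of length $\ell$ produces a lens space summand of order $\ell$, so $\ell\ge b$. There are $m$ corners with a given pair of consecutive labels. Hence at most $m/b=a+b$ cycles share a label pair, and two different label pairs occur.

This is impossible, by the following argument from [GL]. The edges of a Scharlemann cycle cut $S$ into bigons. Suppose that one bigon contains $k$ vertices in its interior. Take a regular neighborhood of the complementary disk, the Scharlemann face, and the corresponding arc of $c$. Its boundary is a reducing sphere meeting $c$ in $2(t-k-1)$ points. Minimality gives $k\le t/2-1$.

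Two cycles with different label pairs share at most one vertex of $S$. The edges of each lie in a single bigon of the other. The interiors of these two bigons contain every vertex except a shared one. Thus $t-1\le t-2$, a contradiction. ∎

**Proposition 5.3.** *The knot $K$ is isotopic to $B$.*

*Proof.* Place the punctures of the page on a circle, so that $\delta^{a+b}$ is a rigid rotation. They divide this circle into $b$ arcs, which make up the intersection of the page with the cabling annulus of $T$. Put $c$ in minimal position with these arcs.

The cabling annulus extends to a reducing sphere of $Y$. This gives
$$\pi_1(Y)=\langle x\mid x^{a+b}\rangle*\langle y\mid y^b\rangle.$$

The curve $c$ alternates between the outer annulus and the inner disk of the page.

- An inner arc joins two different arcs of the circle, so it represents a nontrivial power of $y$.
- An outer arc that passes $e$ punctures represents $x^{\pm e}$. It is essential and embedded, so $1\le e\le b<a+b$.

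The word read from $c$ is therefore cyclically reduced in $\pi_1(Y)$. By Lemma 5.2 it has length two. So $c$ crosses the circle twice, and encloses $a$ consecutive punctures. Up to a rotation, $\tau_c=(\sigma_1\cdots\sigma_{a-1})^a$. ∎

## 6. Proof of Theorem 1.1

Proposition 5.3 is the implication (c)$\Rightarrow$(a).

*(a)$\Rightarrow$(b).* The braid $\delta^b$ is the full twist. The braid $\delta^a$ is $(\sigma_1\cdots\sigma_{a-1})^a$ times a positive permutation braid. Hence $B$ is twist positive on $b$ strands, for either sign of $\eta$.

*(b)$\Rightarrow$(c).* A twist positive knot on $n$ strands has Alexander polynomial $1-t+t^n+\cdots$ [KM]. Since $\Delta_K=\Delta_B$, the braid for $K$ has $b$ strands. Write it as $\delta^b\beta_1$ with $\beta_1$ positive, and let $u$ be its axis.

In the exterior of $K\cup u$, let $\mathsf F$ be the class of the punctured Seifert surface of $K$. Let $\mathsf P$ be the class of the punctured disk bounded by $u$. Their Thurston norms are
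$$\|\mathsf F\|=2g-1+b,\qquad \|\mathsf P\|=b-1.$$
The Bennequin surface of the closure of $\beta_1$, punctured by $u$, represents $\mathsf F-b\mathsf P$. It shows that
$$\|\mathsf F-b\mathsf P\|\le 2g-1+b-b(b-1).$$

So the norm is additive on $\mathsf F=(\mathsf F-b\mathsf P)+b\mathsf P$. It follows that $\mathsf F-b\mathsf P$ lies in the closure of the fibered cone containing $\mathsf P$, and that $\mathsf F$ lies in its interior.

Apply Fried's theorem [Fri], in each geometric piece if the link is not hyperbolic. It gives a flow transverse to both $\mathsf F$ and $\mathsf P$, whose closed orbits $\gamma$ pair nonnegatively with the closed cone. Therefore
$$\mathsf F\cdot\gamma\ \ge\ b\,(\mathsf P\cdot\gamma)\ \ge\ b.$$

Collapse the $b$ punctures made by $u$ to points; they form one orbit of period $b$. The return map then becomes a representative of the monodromy of $K$ with no interior periodic point of period less than $b$. Interior periodic orbits of a pseudo-Anosov map persist under isotopy [AF]. This proves (c). ∎
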